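\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\dec}{\operatorname{dec}}

\title{Breaking the Linear Barrier for Adaptive Queries\\ on Correlated Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ independent samples, noise addition answers about $n^2$ adaptively chosen statistical queries. For correlated samples, the guarantees derived from concentration alone stop at about $n$ queries, and Rapoport, Cohen and Stemmer gave evidence that this barrier is inherent.

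We show that independence is not needed. If the sample obeys the Chernoff bound for every \emph{fixed} query, then, whatever its dependencies, the Laplace mechanism answers $\tilde\Omega(n^2)$ \emph{adaptive} queries. The form of the tail bound is decisive. Over all mechanisms, the optimal number of queries is $\tilde\Theta(n)$ under Hoeffding's inequality, $\tilde\Theta(n^{3/2})$ under Bernstein's, and $\tilde\Theta(n^2)$ under Chernoff's, each assumed for deviations of order $n^{-1/2}$ and above. We also show that one trajectory of a stationary Markov chain with relaxation time $\tau$ supports $\tilde\Omega((n/\tau)^2)$ queries, however large its state space. This too is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

A dataset is rarely analyzed only once. An analyst looks at one result before deciding what to compute next, so later questions depend on the sample that is used to answer them. Dwork et al.~\cite{DFH15a} formalized this problem and showed that differential privacy~\cite{DMNS06} prevents the resulting overfitting. Their argument, like most later ones, needs independent sample points. Non-adaptive statistics needs much less: a tail bound suffices, and tail bounds hold for many survey designs, networks and time series. This paper asks whether a tail bound is also enough under adaptivity.

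The setting is a game between an analyst and a mechanism over a domain $\X$.
\begin{enumerate}[itemsep=1pt]
\item The analyst selects a distribution $\D$ on $\X^n$ from a prescribed class.
\item The mechanism, which is not told $\D$, receives $S=(x_1,\dots,x_n)\sim\D$.
\item In each round $t=1,\dots,k$, the analyst uses the earlier answers to choose a query $q_t:\X\to[0,1]$, and the mechanism returns $a_t\in\R$.
\end{enumerate}
For a function $f$ on $\X$, write $f(S)=\frac1n\sum_i f(x_i)$, and write $f(\D)$ for the expectation of this average on a fresh sample. A mechanism is \emph{$(\alpha,\beta)$-accurate} if, against every analyst, with probability at least $1-\beta$ all its answers satisfy $|a_t-q_t(\D)|\le\alpha$.

For i.i.d.\ samples over large domains the game is well understood. At constant accuracy the optimal number of queries is $\tilde\Theta(n^2)$ \cite{DFH15a,BNS16,HU14,SU15}, and Gribelyuk et al.~\cite{GLL26} recently showed that the sample complexity is $\tilde\Theta(\sqrt k/\alpha+1/\alpha^2)$. Two approaches have been taken to correlated samples.

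\begin{enumerate}[itemsep=1pt]
\item \textbf{Assume weak dependence.} Kontorovich, Sadigurschi and Stemmer~\cite{KSS22} obtain a quadratic number of queries when a typical point is almost independent of all the others taken together. They apply this to Markov chains under a worst-case condition on the potentials. The assumption fails as soon as a point can be inferred from the rest of the sample.
\item \textbf{Assume concentration.} Bassily and Freund~\cite{BF16} allow any $\D$, but require every query that is asked to be \emph{$(\eps,\gamma)$-concentrated}, meaning that $\Pr_{S\sim\D}[|q(S)-q(\D)|\ge\eps]\le\gamma$. When $(\eps,\gamma)$ are as for an i.i.d.\ sample, the known efficient mechanisms answer about $n$ queries \cite{BF16,KSS22,RCS25}.
\end{enumerate}
Rapoport, Cohen and Stemmer~\cite{RCS25} proved that in the second model, noise addition and subsampling cannot pass this \emph{linear barrier}. They concluded that progress requires a further assumption or a new kind of mechanism. The assumption closest to the spirit of~\cite{BF16} says nothing about the dependencies, and asks only that non-adaptive statistics work as usual.

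\begin{question}\label{q:main}
Suppose that every fixed query is as concentrated as it would be on an independent sample. Can a quadratic number of adaptive queries be answered?
\end{question}

There are three textbook ways to make the hypothesis precise. Let $\kl(a\|p)$ be the relative entropy between Bernoulli distributions, with $\kl(a\|p)=\infty$ for $a>1$.

\begin{definition}[Sources]\label{def:source}
A distribution $\D$ is a \emph{Hoeffding}, \emph{Bernstein} or \emph{Chernoff source of effective size $m\ge1$} if for every query $q$, with $p=q(\D)$, and every $\eps\ge m^{-1/2}$,
\[
\Pr_{S\sim\D}[q(S)\ge p+\eps]\le 2e^{-m\psi(p,\eps)},
\]
where, respectively,
\[
\psi(p,\eps)=2\eps^2,\qquad
\psi(p,\eps)=\frac{\eps^2}{2p(1-p)+\eps},\qquad
\psi(p,\eps)=\kl(p+\eps\,\|\,p).
\]
\end{definition}

Lower tails follow by considering $1-q$. Nothing is assumed below the sampling error $m^{-1/2}$. An i.i.d.\ sample is a source of all three kinds with $m=n$. Many dependent samples are Chernoff sources:
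\begin{itemize}[itemsep=0pt]
\item random $n$-subsets with negatively associated membership indicators, with $m=n/2$ \cite{DR98};
\item samples whose points are functions of independent variables, each variable affecting at most $\Delta$ points, with $m=n/\Delta$ \cite{Fin92,GLSS15};
\item $C$-entropically independent distributions, with $m=n/C$ \cite{AJK22}.
\end{itemize}

\subsection{Our results}

\subsubsection{A positive result from concentration alone}

Our main result answers Question~\ref{q:main} affirmatively. It uses the same Laplace mechanism as~\cite{RCS25}.

\begin{theorem}[informal]\label{thm:main}
On every Chernoff source of effective size $m$, the Laplace mechanism answers $\tilde\Omega(\alpha^4m^2)$ adaptive queries to accuracy $\alpha$. No mechanism can answer more than $O(\alpha^4m^2)$ queries on all such sources.
\end{theorem}

Thus the classical sample complexity $\tilde O(\sqrt k/\alpha^2)$ of~\cite{BNS16} follows from the non-adaptive Chernoff bound alone. The proof uses neither independence nor differential privacy.

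The same proof applies in the original model of~\cite{BF16}, where $\D$ is arbitrary and only the queries asked are concentrated. At constant accuracy it gives $\tilde\Omega(\log^2(1/\gamma)/\log|\X|)$ queries, which is $\tilde\Omega(n^2/\log|\X|)$ when $\gamma=2^{-\Omega(n)}$. The hard instance of~\cite{RCS25} has $|\X|\ge1/\gamma$, and this shows that an essentially exponential domain is necessary for it.

\subsubsection{An impossibility result for weaker tail bounds}

The three inequalities give the same worst-case guarantee for non-adaptive queries, up to constants. Under adaptivity they give three different exponents.

\begin{theorem}[informal]\label{thm:three}
For $\alpha=\beta=1/100$, the largest number of adaptive queries that any mechanism can answer on all sources of effective size $m$ is
\begin{center}
\begin{tabular}{ccc}
Hoeffding & Bernstein & Chernoff\\\hline
\rule{0pt}{13pt}$\tilde\Theta(m)$ & $\tilde\Theta(m^{3/2})$ & $\tilde\Theta(m^2)$
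\end{tabular}
\end{center}
The impossibility results hold for computationally unbounded mechanisms, with $m=\Theta(n)$.
\end{theorem}

Two of these six bounds were known: the mechanism for Hoeffding sources \cite{BF16,RCS25}, and the quadratic limit, which already holds for i.i.d.\ data~\cite{SU15}. Our attack on Bernstein sources uses the fact that Definition~\ref{def:source} leaves deviations below $m^{-1/2}$ unconstrained. If these are constrained as well, the positive result stands, but we do not know whether it is optimal.

\subsubsection{A positive result for Markov chains}

A Markov chain with a constant spectral gap need not be a good Chernoff source, because it can stay in a tiny set at a constant cost per step. One can thin it until the points are nearly independent, but that costs the \emph{mixing} time, which can exceed the relaxation time by a factor of $\log|\X|$. This cost can be avoided.

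\begin{theorem}[informal]\label{thm:markov}
Given $n$ steps of a stationary Markov chain with relaxation time $\tau$, on any finite state space, an efficient mechanism answers $\tilde\Omega(\alpha^4(n/\tau)^2)$ adaptive queries to accuracy $\alpha$. For constant $\alpha$ this is optimal up to logarithmic factors.
\end{theorem}

\subsubsection{Technical overview of our positive results (informal)}

The analysis in~\cite{RCS25} compares the real mechanism with an oracle that adds noise to the true mean. That comparison pays for every round, even when the analyst repeats a question and learns nothing. Our oracle instead centers its noise at the analyst's own prediction, the \emph{conditional median} of the next answer.

Let $z_t=\pm1$ record whether the answer falls above or below this median, and put $f(x)=\sum_t z_t(q_t(x)-q_t(\D))$. This is the score of a fingerprinting attack \cite{Tar03,HU14,SU15}. We use it to prove an upper bound, through two facts.
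\begin{itemize}[itemsep=1pt]
\item The signs are fair coins, so $f/\sqrt k$ is a subgaussian function. On a Chernoff source, an analyst with $I$ bits of information about $S$ can bias such a function by only about $\sqrt{I/m}$.
\item With noise of scale $b$, the log-likelihood ratio between the mechanism and the oracle is essentially at most $f(S)/b$. So $I\lesssim f(S)/b$.
\end{itemize}
Together these give $I\lesssim k/(b^2m)$, which at constant accuracy is harmless until $k\approx m^2$. A stopping time removes the circularity. Transferring tail bounds through a likelihood ratio is the max-information method of~\cite{DFH15b}, and reasoning about the analyst's posterior goes back to \cite{JLN20,SL23}. The new step is to bound the information by the bias of a single function.

For Markov chains we show that no point becomes \emph{exposed}, that is, much more likely than it was a priori. If the neighbors of a point are not exposed, the spectral gap lets us cut the point out of the chain. A point that has been cut out is protected by the noise, so it is not exposed either. Hence no point can be the first.

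\subsubsection{Technical overview of our negative result (informal)}

If $\eta n$ points carry the same secret, then fingerprinting extracts it from any accurate mechanism at a cost of about $1/\eta^2$ queries per bit. Such a group would violate concentration, so we scramble it with an expander walk whose steps form a key. Hoeffding's inequality requires a key of about $\eta^2n$ bits, and Bernstein's requires about $\eta n$ bits. We let the secret of each group be the key of a group twice as large. Doubling $\eta$ then costs about $n$ queries in the first case and $n/\eta$ in the second. Starting from $\eta\approx n^{-1/2}$ gives the bounds $n$ and $n^{3/2}$.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants, tildes hide logarithmic factors, and $\alpha,\beta\in(0,1)$. All functions are assumed measurable. We write $P$ for the law of a uniformly chosen entry of $S\sim\D$, so that $f(\D)=\E_Pf$. In the positive results we fix the analyst's coins and treat it as deterministic. We use the standard inequalities
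\begin{equation}\label{eq:kl}
\kl(p+\eps\|p)\ge\frac{\eps^2}{2p(1-p)+\eps},\qquad
\kl(p+\eps\|p)\ge\frac\eps2\ln\Bigl(1+\frac\eps p\Bigr).
\end{equation}
By the first, every Chernoff source is a Bernstein source.

\begin{definition}[Noise addition]
The \emph{Laplace mechanism with scale $b$} answers $q(S)+\Lap(b)$, where $\Lap(b)$ has density $e^{-|x|/b}/(2b)$. The \emph{Gaussian mechanism with scale $\sigma$} answers $q(S)+N(0,\sigma^2)$. The noise is fresh in each round.
\end{definition}

The next notion is due to B\l asiok~\cite{Bla18}; see also Agrawal~\cite{Agr19}. We allow an arbitrary reference distribution.

\begin{definition}[Subgaussian sampler]
For $w\ge0$, the distribution $\D$ is a \emph{$(w,\gamma)$-subgaussian sampler} if there is a distribution $\nu$ on $\X$ such that every bounded $f:\X\to\R$ with $\E_\nu e^{f^2}\le2$ satisfies $\Pr_{S\sim\D}[f(S)-f(\D)>w]\le\gamma$.
\end{definition}

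The remaining two facts are needed only for Markov chains. The first is the transfer theorem of~\cite{BNS16} applied to Gaussian noise.

\begin{theorem}[\cite{BNS16}]\label{thm:iid}
On i.i.d.\ samples of size $n\ge C\sqrt k\,\alpha^{-2}\ln\frac{2k}{\alpha\beta}$, the Gaussian mechanism with scale $\sigma=c\alpha/\sqrt{\ln(2k/(\alpha\beta))}$ is $(\alpha,\beta)$-accurate for $k$ queries.
\end{theorem}

\begin{lemma}\label{lem:shift}
Consider two experiments that draw the same auxiliary randomness and then generate at most $4n^2$ numbers in sequence. In both, each number is normal with variance $s^2\ge1$, and its mean is a function of the past. If the two mean functions always differ by at most $1/n$, then every function $H\ge0$ of the outcome satisfies $\E_1H\le8\sqrt{\E_2H^2}$.
\end{lemma}

\begin{proof}
Under the second experiment, the density ratio of each step has conditional second moment at most $e^{1/n^2}$. The full density ratio therefore has second moment at most $e^4$. Apply Cauchy--Schwarz.
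\end{proof}

\section{A positive result from concentration alone}

\subsection{Setup and definitions}

Let $\D$ be a $(w,\gamma)$-subgaussian sampler with reference distribution $\nu$. Fix an analyst that asks only $(\eps,\gamma)$-concentrated queries, and write $p_t=q_t(\D)$. We use two mechanisms that exist only in the proof. Both start by drawing $S\sim\D$.

\begin{itemize}[itemsep=1pt]
\item \textbf{Clipped mechanism.} It answers $a_t=y_t+\Lap(b)$, where $y_t$ is the point of $[p_t-\eps,p_t+\eps]$ nearest to $q_t(S)$. This plays the role of the hybrid mechanism of~\cite{RCS25}.
\item \textbf{Median oracle.} It ignores $S$ and answers $a_t=\mu_t+\Lap(b)$. Here $\mu_t=\mu_t(a_{<t})$ is the median of the clipped mechanism's $t$-th answer, conditioned on its earlier answers being $a_{<t}$.
\end{itemize}
The conditional law in the second item averages over both $S$ and the noise. Laplace densities are positive, so Bayes' rule defines this law for every history. It is a mixture of Laplace distributions centered in $[p_t-\eps,p_t+\eps]$. Its median is therefore unique, and $|\mu_t-p_t|\le\eps$.

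Let $z_t=1$ if $a_t\ge\mu_t$, and $z_t=-1$ otherwise. Define
\[
f_t(x)=\sum_{s\le t}z_s\,(q_s(x)-p_s),\qquad
N_t=\sum_{s\le t}z_s\,(\mu_s-p_s),\qquad
B=\sqrt{6k\log_2(4/\beta)}.
\]
Both $f_t$ and $N_t$ are determined by $a_{\le t}$, and $f_t(\D)=0$.

\begin{definition}[Regular history]
The history $a_{\le t}$ is \emph{regular} if $\E_\nu\exp(f_t^2/B^2)\le2$ and $N_t\ge-\eps B$.
\end{definition}

\subsection{Relating the clipped mechanism and the median oracle}

\begin{lemma}\label{lem:regular}
Under the clipped mechanism, with probability at least $1-\beta$ the history $a_{\le t}$ is regular for every $t\le k$.
\end{lemma}

\begin{proof}
Given $a_{<t}$, the sign $z_t$ is uniform, while $q_t$, $p_t$ and $\mu_t$ are fixed. So for each fixed $x$, the sequence $f_t(x)$ is a martingale with increments in $[-1,1]$. Put $F(x)=\max_t|f_t(x)|$. The maximal form of Azuma's inequality gives $\Pr[F(x)>u]\le2e^{-u^2/(2k)}$, and hence
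\[
\E\, e^{F(x)^2/(6k)}\le1+\int_0^\infty e^v\cdot2e^{-3v}\,dv=2.
\]
Average over $x\sim\nu$ and apply Markov's inequality. With probability at least $1-\beta/2$ we get $\E_\nu e^{F^2/(6k)}\le4/\beta$. In that case Jensen's inequality yields
\[
\E_\nu e^{F^2/B^2}\le(4/\beta)^{1/\log_2(4/\beta)}=2.
\]
Likewise, $N_t$ is a martingale with increments in $[-\eps,\eps]$. It falls below $-\eps B$ with probability at most $e^{-B^2/(2k)}\le\beta/2$.
\end{proof}

The next lemma bounds the analyst's information by the bias of $f_t$.

\begin{lemma}\label{lem:ratio}
Suppose that $(S,a_{\le t})$ satisfies $|q_s(S)-p_s|\le\eps$ for all $s\le t$. Then its density under the clipped mechanism is at most $\exp\bigl((f_t(S)-N_t)/b\bigr)$ times its density under the median oracle.
\end{lemma}

\begin{proof}
No clipping occurs, so the logarithm of the density ratio is
\[
\frac1b\sum_{s\le t}\bigl(|a_s-\mu_s|-|a_s-q_s(S)|\bigr).
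\]
We have $|a_s-\mu_s|=z_s(a_s-\mu_s)$ and $|a_s-q_s(S)|\ge z_s(a_s-q_s(S))$. The sum is therefore at most $\sum_{s\le t} z_s(q_s(S)-\mu_s)=f_t(S)-N_t$.
\end{proof}

\subsection{Accuracy of the Laplace mechanism}

\begin{theorem}\label{thm:transfer}
Let $\D$ be a $(w,\gamma)$-subgaussian sampler. If an analyst asks the Laplace mechanism with scale $b$ a total of $k$ adaptive $(\eps,\gamma)$-concentrated queries, then for every $\beta\in(0,1)$,
\[
\Pr\bigl[\exists t:\ |q_t(S)-q_t(\D)|\ge\eps\bigr]\le
\beta+2k\gamma\exp\Bigl(\frac{w+2\eps}{b}\sqrt{6k\log_2(4/\beta)}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $A_t$ be the event $|q_t(S)-p_t|\ge\eps$, and let $C_t$ be the event $f_t(S)>wB$. With the same sample and noise, the Laplace and clipped mechanisms agree until some $A_t$ occurs. It therefore suffices to analyze the clipped mechanism.

List the events in the order $A_1,C_1,A_2,C_2,\dots$. Let $A_t'$ be the event that $A_t$ is the first to occur and $a_{<t}$ is regular. Let $C_t'$ be the event that $C_t$ is the first to occur and $a_{\le t}$ is regular. By Lemma~\ref{lem:regular},
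\[
\Pr\Bigl[\bigcup_tA_t\Bigr]\le\beta+\sum_{t\le k}\bigl(\Pr[A_t']+\Pr[C_t']\bigr).
\]

The event $A_t'$ is determined by $(S,a_{<t})$. Under the median oracle, $S$ is independent of the answers, so $A_t'$ has probability at most $\gamma$ by the concentration of $q_t$. On $A_t'$ we have $f_{t-1}(S)\le wB$ and $N_{t-1}\ge-\eps B$. Lemma~\ref{lem:ratio} gives $\Pr[A_t']\le\gamma e^{(w+\eps)B/b}$.

The event $C_t'$ is determined by $(S,a_{\le t})$. Under the median oracle it has probability at most $\gamma$, because for a regular history the sampler property applies to $f_t/B$. On $C_t'$ none of the earlier events occurs, so
\[
f_t(S)\le f_{t-1}(S)+\eps\le(w+\eps)B.
\]
Lemma~\ref{lem:ratio} gives $\Pr[C_t']\le\gamma e^{(w+2\eps)B/b}$. Summing over $t$ completes the proof.
\end{proof}

From now on we set
\[
b=\frac{\alpha}{2\ln(3k/\beta)},\qquad
\kappa=k\,\ln^2\Bigl(\frac{6k}{\alpha\beta}\Bigr)\ln\frac2\beta .
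\]

\begin{corollary}\label{cor:acc}
In the setting of Theorem~\ref{thm:transfer}, write $\gamma=e^{-h}$. The Laplace mechanism is $(\alpha,\beta)$-accurate provided that
\[
\eps\le\alpha/2,\qquad h\ge2\ln(6k/\beta),\qquad \kappa\le c\,\alpha^2h^2/(w+\eps)^2.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:transfer} with $\beta/3$. For small $c$ the exponent is at most $h/2$, so the second term is at most $2ke^{-h/2}\le\beta/3$. The probability that some noise term exceeds $\alpha/2$ in absolute value is at most $ke^{-\alpha/(2b)}=\beta/3$.
\end{proof}

It remains to determine $w$. The following lemma is proved in Appendix~\ref{app:positive} by slicing a subgaussian function into bounded queries.

\begin{lemma}\label{lem:sampler}
Let $\ln(3m)\le h\le m$ and $\gamma=e^{-h}$. In a Bernstein or Chernoff source of effective size $m$, every query is $(\sqrt{8h/m},\gamma)$-concentrated. The source is a $(w,\gamma)$-subgaussian sampler, with
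\[
w=O\bigl(\sqrt{h/m}\bigr)\ \text{ (Chernoff)},\qquad
w=O\bigl(\sqrt{h/m}+h^{3/2}/m\bigr)\ \text{ (Bernstein)}.
\]
\end{lemma}

\begin{theorem}\label{thm:positive}
The Laplace mechanism is $(\alpha,\beta)$-accurate for $k$ adaptive queries in each of the following cases.
\begin{enumerate}[itemsep=1pt]
\item $\D$ is a Chernoff source of effective size $m$, and $\kappa\le c\alpha^4m^2$.
\item $\D$ is a Bernstein source of effective size $m$, and $\kappa\le c\min\{\alpha^4m^2,\alpha^2m^{3/2}\}$.
\item $\D$ is arbitrary, $\X$ is finite, the queries asked are $(\alpha/2,\gamma)$-concentrated, and $\kappa\le c\alpha^2\ln^2(1/\gamma)/\ln(2|\X|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case take $h=\alpha^2m/32$, and in the second take $h=\min\{\alpha^2m/32,\sqrt m\}$. We first check that $h\ge\max\{\ln(3m),2\ln(6k/\beta)\}$ when $c$ is small. For $h=\alpha^2m/32$, this holds because $\alpha^2m$ is a large multiple of $\ln(6k/(\alpha\beta))$. For $h=\sqrt m$, it holds because $m$ is large and $\ln^3(6k/\beta)=O(\kappa)$.

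In both cases Lemma~\ref{lem:sampler} now gives $\eps\le\alpha/2$ and $w+\eps=O(\sqrt{h/m})$. The last condition of Corollary~\ref{cor:acc} then asks that $\kappa$ be at most a small multiple of $\alpha^2hm$, which is our assumption.

In the third case let $\nu$ be uniform on $\X$. Then $\E_\nu e^{f^2}\le2$ forces $|f|\le\sqrt{\ln(2|\X|)}$ everywhere. So every $\D$ is a $(2\sqrt{\ln(2|\X|)},\gamma)$-subgaussian sampler, and Corollary~\ref{cor:acc} applies.
\end{proof}

\section{A positive result for Markov chains}

\subsection{Setup and definitions}

In this section $\X$ is finite, $P$ has full support, and norms are taken in $L_2(P)$. No bound depends on $|\X|$.

\begin{definition}[$\lambda$-chain]
The distribution $\D$ is a \emph{$\lambda$-chain} if $x_1,\dots,x_n$ is a Markov chain, not necessarily homogeneous, each $x_i$ has law $P$, and $|\mathrm{Cov}(f(x_i),g(x_{i+1}))|\le\lambda\|f\|\|g\|$ for all $i,f,g$.
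\end{definition}

Fix a $\lambda$-chain $\D$ with $\lambda\le n^{-27}$. Let $\D^i$ be obtained by drawing the three parts $x_{<i}$, $x_i$ and $x_{>i}$ independently, each with its law under $\D$. This is again a $\lambda$-chain.

Until Theorem~\ref{thm:simulate}, assume that $k\le4n^2$ and that
\[
a_t=q_t(S)+\xi_t^L+\xi_t^C+\xi_t^R,
\]
where the noise terms are independent $N(0,s^2)$ variables with $1\le s^2\le2$. Define the noisy partial sums
\[
\ell_t^i=\frac1n\sum_{h=1}^iq_t(x_h)+\xi_t^L,\qquad
c_t^i=\frac1nq_t(x_i)+\xi_t^C,\qquad
r_t^i=\frac1n\sum_{h=i}^nq_t(x_h)+\xi_t^R.
\]
For every $i\in[n]$ we have $a_t=\ell_t^{i-1}+c_t^i+r_t^{i+1}$. Hence the \emph{view}
\[
W_t^i=(x_i,\ \ell_{\le t}^{i-1},\ c_{\le t}^i,\ r_{\le t}^{i+1})
\]
determines the first $t$ queries and answers. It also determines $\ell^i_{\le t}$ and $r^i_{\le t}$.

Let $\varphi$ be the density of $N(0,s^2I_t)$. For a \emph{fixed} tuple of queries $\vec q=(q_1,\dots,q_t)$ and a fixed $r\in\R^t$, put
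\[
U_i(x;\vec q,r)=\E_{\D}\Bigl[\varphi\Bigl(r-\frac1n\sum_{h=i}^n\vec q(x_h)\Bigr)\Bigm|x_i=x\Bigr],\qquad
\bar U_i(\vec q,r)=\E_{x\sim P}\,U_i(x;\vec q,r).
\]
Define $V_i$ and $\bar V_i$ in the same way, with the sum over $1\le h\le i$.

\begin{definition}[Exposure]
The right and left \emph{exposures} of point $i$ at time $t$ are
\[
R_t^i=\frac{U_i(x_i;q_{\le t},r^i_{\le t})}{\bar U_i(q_{\le t},r^i_{\le t})},\qquad
L_t^i=\frac{V_i(x_i;q_{\le t},\ell^i_{\le t})}{\bar V_i(q_{\le t},\ell^i_{\le t})}.
\]
\end{definition}
Both are functions of $W_t^i$, and we keep the same functions when the sample is drawn from $\D^i$. They equal $1$ at time $0$. To handle the ends, add independent dummy points $x_0,x_{n+1}\sim P$ that appear in no sum. Then $L_t^0=R_t^{n+1}=1$.

\subsection{No point becomes exposed}

\begin{lemma}[A point with unexposed neighbors can be cut out]\label{lem:cut}
For all $i\in[n]$, all $t\le k$ and every set $E$,
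\[
\Pr_\D\bigl[W_t^i\in E,\ L_t^{i-1}\le n^{11},\ R_t^{i+1}\le n^{11}\bigr]\le\Pr_{\D^i}[W_t^i\in E]+16n^{-5}.
\]
\end{lemma}

\begin{proof}
Put $M=n^{11}$. Fix a value $(x,\ell,c,r)$ of the view, and let $\vec q$ be the queries determined by $\ell+c+r$. Under $\D^i$, the density of this value is
\[
P(x)\ \bar V_{i-1}(\vec q,\ell)\ \varphi\bigl(c-\vec q(x)/n\bigr)\ \bar U_{i+1}(\vec q,r).
\]
Let $u(y)$ equal $U_{i+1}(y;\vec q,r)/\bar U_{i+1}(\vec q,r)$ when this ratio is at most $M$, and $0$ otherwise. Define $v$ from $V_{i-1}$ in the same way. Set
\[
\hat u(x)=\E_\D[u(x_{i+1})\mid x_i=x],\qquad \hat v(x)=\E_\D[v(x_{i-1})\mid x_i=x].
\]
By the Markov property, the density under $\D$, restricted to the event that both neighboring exposures are at most $M$, equals the density above times $\hat u(x)\hat v(x)$. So it suffices to bound $\E_{\D^i}H$, where $H=(\hat u\hat v-1)_+$.

We have $\E_Pu\le1$ and $\|\hat u-\E_Pu\|\le\lambda M$, so $\|(\hat u-1)_+\|\le\lambda M$. The same holds for $\hat v$. Since $\hat u\hat v-1=(\hat u-1)\hat v+(\hat v-1)$ and $0\le\hat v\le M$, we get $\|H\|\le2\lambda M^2$ for every fixed $(\ell,c,r)$.

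Now delete the term $q(x_i)/n$ from the middle sum in every round of the experiment with $\D^i$. After the deletion, $x_i\sim P$ is independent of $(\ell,c,r)$, so $\E H^2\le(2\lambda M^2)^2$. Lemma~\ref{lem:shift} gives $\E_{\D^i}H\le16\lambda M^2\le16n^{-5}$.
\end{proof}

\begin{lemma}[A point that is cut out is not exposed]\label{lem:isolated}
For all $i\in[n]$ and $t\le k$, we have $\Pr_{\D^i}[R_t^i>n^{10}]\le8n^{-5}$. The same holds for $L_t^i$.
\end{lemma}

\begin{proof}
Write each answer as $\ell^{i-1}+\xi^C+\zeta$, where $\zeta=r^i$. Compare this with the experiment in which $\zeta=r^{i+1}$ instead. There $x_i$ is independent of $(\vec q,\zeta)$. By Markov's inequality, the event $U_i(x_i;\vec q,\zeta)>n^{10}\,\bar U_i(\vec q,\zeta)$ then has probability at most $n^{-10}$. Apply Lemma~\ref{lem:shift} to its indicator, with $S,\xi^L,\xi^C$ as the auxiliary randomness. The left exposure is symmetric.
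\end{proof}

\begin{lemma}\label{lem:exposure}
Under $\D$, with probability $1-O(n^{-2})$, all exposures are at most $n^{10}$ at all times.
\end{lemma}

\begin{proof}
In round $t$, each of $U_i$ and $\bar U_i$ is multiplied by a weighted average of the $N(\theta,s^2)$ densities at $r_t^i$, with $\theta\in[0,1]$. The point $r_t^i$ is within $|\xi_t^R|$ of $[0,1]$, so any two of these densities have ratio at most $e^{|\xi_t^R|+1}$. The same argument applies on the left. With probability $1-O(n^{-2})$, all noise terms are at most $\ln n-1$ in absolute value. In that case no exposure grows by more than a factor of $n$ in one round.

Assume this, and consider the first round $t$ in which some exposure, say that of point $i$, exceeds $n^{10}$. At that time all exposures are at most $n^{11}$. By Lemmas~\ref{lem:cut} and~\ref{lem:isolated}, this has probability at most $24n^{-5}$ for each choice of $i$, $t$ and side. There are at most $8n^3$ choices.
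\end{proof}

\subsection{Accuracy of the Gaussian mechanism}

\begin{theorem}\label{thm:simulate}
Let $\D$ be a $\lambda$-chain with $\lambda\le n^{-27}$. Let $\sigma\le1$ and $k\le\sigma^2n^2$. For every analyst, the transcripts of the Gaussian mechanism with scale $\sigma$ on $S\sim\D$ and on $S\sim P^n$ are within total variation distance $O(1/n)$.
\end{theorem}

\begin{proof}
Let $N=\lceil3/\sigma^2\rceil$. One answer with noise variance $\sigma^2$ can be simulated by averaging $N$ answers to the same query, each with noise variance $N\sigma^2\in[3,4]$. This uses $Nk\le4n^2$ queries, so we may work in the setup above.

By Lemma~\ref{lem:exposure} and Lemma~\ref{lem:cut} at the final time, the transcripts under $\D$ and $\D^i$ are within distance $O(n^{-2})$. This holds for every $\lambda$-chain and every $i$. Cutting out the points $1,\dots,n$ in turn leads from $\D$ to $P^n$ through $\lambda$-chains.
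\end{proof}

The \emph{relaxation time} of a stationary chain with transition operator $K$ is the least $\tau$ such that $\|K^\tau f\|\le\|f\|/2$ whenever $\E_Pf=0$. For a reversible chain with absolute spectral gap $g$, it is at most $\lceil1/g\rceil$.

\begin{corollary}\label{cor:markov}
Let $S$ consist of $n$ steps of a stationary chain with relaxation time at most $\tau$. Keep one point in every $\tau\lceil27\log_2n\rceil$, and let $n'$ be the number kept. If $n'\ge C\sqrt k\,\alpha^{-2}\ln\frac{2k}{\alpha\beta}$, then the Gaussian mechanism on the kept points is $(\alpha,\beta+O(1/n'))$-accurate for $k$ adaptive queries.
\end{corollary}

\begin{proof}
The kept points form an $n^{-27}$-chain. With $\sigma$ as in Theorem~\ref{thm:iid} and $C$ large, we have $k\le(\sigma n')^2$. Combine Theorems~\ref{thm:iid} and~\ref{thm:simulate}.
\end{proof}

For the optimality claim in Theorem~\ref{thm:markov}, consider the chain that draws a fresh point with probability $1/\tau$ and otherwise stays in place. Its relaxation time is at most $\tau$. With arbitrarily high constant probability, its trajectory can be generated from $O(1+n/\tau)$ i.i.d.\ points. By~\cite{SU15}, on a large enough domain no mechanism answers more than $O(N^2)$ adaptive queries to constant accuracy from $N$ i.i.d.\ points.

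\section{Impossibility results for all mechanisms}

\subsection{Hoeffding and Bernstein sources}

Let $n$ be a large power of $4$. Let $L$ be the power of $2$ in $[\log_2n,2\log_2n)$, and define $J$ by $2^J=\sqrt n/L$. Put $\lambda=1/(4n)$.

We use the following standard form of the existence of expanders (see~\cite[Chapter 4]{Vad12}). There is $D=n^{O(1)}$ such that every finite set has $D$ permutations whose average, as an operator, has norm at most $\lambda$ on mean-zero functions. Fix such permutations for each set used below.

\paragraph{Domain and distribution.}
For $0\le j\le J$, divide the first $n/2$ positions into consecutive \emph{level-$j$ blocks} of length $2^j\sqrt n/L^2$. There are $G_j=L^2\sqrt n/2^{j+1}$ of them.

The analyst first chooses a \emph{layout}. For $j=J,\dots,0$ it picks $L$ level-$j$ blocks, one at a time, each uniformly among those disjoint from all blocks picked before. Their union is the group $\Gamma_j$, which has size $2^j\sqrt n/L$. These groups together cover at most $2n/L^2$ positions. The last group $\Gamma_{J+1}$ consists of the second half of the positions.

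Each group holds a walk with $\ell_j$ vertices, where $\ell_0=1$, $\ell_{J+1}=n/2$, and for $1\le j\le J$,
\[
\ell_j=4^j\quad\text{(Hoeffding version)},\qquad \ell_j=|\Gamma_j|\quad\text{(Bernstein version)}.
\]
Put $d_j=|\Gamma_j|/\ell_j$, which is an integer. Let $\Omega_j=[D]^{\ell_j-1}$ for $j\le J+1$, and let $\Omega_{J+2}=\{0,1\}$.

Given the layout, a sample from $\D$ is drawn as follows. Choose independent uniform \emph{keys} $y_j\in\Omega_j$. Walk $j$ lives on $\Omega_{j+1}$. It starts at $y_{j+1}$ and applies the permutations listed in $y_j$. The positions of $\Gamma_j$ hold its vertices in order, each repeated $d_j$ times. All remaining positions hold a dummy symbol. The $i$-th sample point is $(i,z_i)$, where $z_i$ is the symbol at position $i$.

For $i\in\Gamma_j$ and $y\in\Omega_j$, let $\dec_y(i,z)$ be the result of undoing, from $z$, the steps of $y$ that lead to position $i$. This is a bijection in $z\in\Omega_{j+1}$, and $\dec_{y_j}(i,z_i)=y_{j+1}$. We extend it arbitrarily to other symbols. Note that $y_0$ is known, because $\Omega_0$ has one element.

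\begin{lemma}\label{lem:source}
For every layout, the two versions of $\D$ are, respectively, a Hoeffding source and a Bernstein source of effective size $n/16$.
\end{lemma}

\begin{proof}
We use a standard estimate for expander walks (cf.~\cite{Hea08}). Let $v_1,\dots,v_\ell$ be one of our walks, with operator $K$. For functions $F_s\ge0$, put $A_s=\E F_s+\lambda\max F_s$. Splitting $K$ into the averaging operator and a part of norm at most $\lambda$ gives
\[
\|F_s^{1/2}KF_{s+1}^{1/2}\|\le\sqrt{\E F_s\,\E F_{s+1}}+\lambda\sqrt{\max F_s\max F_{s+1}}\le\sqrt{A_sA_{s+1}}.
\]
Multiplying these bounds yields $\E\prod_sF_s(v_s)\le\prod_sA_s$. In particular, if $\max F_s\le e\min F_s$ for all $s$, then
\begin{equation}\label{eq:walk}
\E\prod_sF_s(v_s)\le e^{e\lambda\ell}\prod_s\E F_s .
\end{equation}
Fix a query $q$ with mean $p$, and let $Y_j$ be the centered sum of $q$ over $\Gamma_j$. Then $n(q(S)-p)=\sum_jY_j$. The variable $Y_j$ depends only on $(y_j,y_{j+1})$. So the $Y_j$ with even index are independent, as are those with odd index.

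\emph{Hoeffding version.} For every $\theta\ge0$ we have $\E e^{\theta Y_j}\le\exp(e\lambda\ell_j+\theta^2\ell_jd_j^2)$. When $\theta d_j\le1$, this follows from \eqref{eq:walk} and Hoeffding's lemma. Otherwise it follows from $Y_j\le\ell_jd_j$. Moreover, $\sum_j\ell_j\le n$ and $\sum_j\ell_jd_j^2=(J+1)n/L^2+n/2\le n$. Cauchy--Schwarz between the even and odd indices gives $\E e^{\theta\sum_jY_j}\le2e^{2\theta^2n}$. Taking $\theta=\eps/4$ gives the tail bound $2e^{-n\eps^2/8}$.

\emph{Bernstein version.} Put $v=p(1-p)$. For $\eps\ge n^{-1/2}$ we have $Y_0\le\sqrt n/L\le n\eps/2$. For $j\ge1$ we have $d_j=1$. The variances of the terms $q(x_i)$ sum to at most $nv$, by concavity of $p(1-p)$. Use \eqref{eq:walk}, the bound $e^x\le1+x+x^2$ for $x\le1$, and Cauchy--Schwarz as before. For $0\le\theta\le1/2$ this gives $\E e^{\theta\sum_{j\ge1}Y_j}\le2e^{2\theta^2nv}$. Taking $\theta=\eps/(4(2v+\eps))$,
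\[
\Pr\Bigl[\sum_{j\ge1}Y_j\ge\frac{n\eps}2\Bigr]\le2\exp\Bigl(-\frac{n\eps^2}{16(2v+\eps)}\Bigr).\qedhere
\]
\end{proof}

\paragraph{Attack overview.}
The attack learns $y_1,y_2,\dots,y_{J+1}$ in turn. It uses two tools from the i.i.d.\ lower bounds of \cite{HU14,SU15}, which we prove in Appendix~\ref{app:negative} in the form we need. Call a mechanism \emph{blind} if it sees only the values $(q_t(x_i))_{i\le n}$ in each round.

\begin{lemma}\label{lem:blind}
Suppose that an analyst uses points $x_i=(i,z_i)\in[n]\times\Sigma$, with $\Sigma$ finite, and at most $k$ Boolean queries. Suppose that it makes every blind mechanism err with probability at least $0.9$. Then an analyst over $[n]\times\Sigma\times\{0,1\}^k$ does the same to every mechanism, using images of the original distributions under injective maps of the domain.
\end{lemma}

The second tool is the interactive fingerprinting procedure in Algorithm~\ref{alg:trace}.

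\begin{algorithm}[ht]
\caption{Tracing procedure}\label{alg:trace}
\textbf{Initialization:} Each of $G$ blocks has an unknown secret $w_g\in\Omega$. All blocks are active, and each pair $(g,w)\in[G]\times\Omega$ has score $0$. Put $\theta=\sqrt{8T\ln(G|\Omega|/\delta)}$.

\textbf{Rounds:} Repeat at most $T$ times, stopping once more than half of the blocks are inactive.
\begin{enumerate}[itemsep=0pt]
\item Draw $p$ uniformly from $[0,1]$. For active $g$ and all $w$, draw independent bits $c_{g,w}\sim\mathrm{Bernoulli}(p)$. For inactive $g$, set $c_{g,w}=0$.
\item A responder sees the bits $(c_{g,w_g})_{g\le G}$ and returns a number $\hat a$.
\item For active $g$ and all $w$, add $\hat a\,(c_{g,w}-p)$ to the score of $(g,w)$. If this score exceeds $\theta$, \emph{accuse} $(g,w)$ and make $g$ inactive for later rounds.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:trace}
Let $\delta\le1/2$ and $T=\lceil CG^2\delta^{-2}\ln(G|\Omega|/\delta)\rceil$. Suppose that the responder always answers within $1/25$ of the average of the bits it sees. Then with probability at least $1-2\delta$, more than half of the blocks become inactive, and every accused pair has $w=w_g$.
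\end{lemma}

Fix elements $\omega_j\in\Omega_j$ and put $\delta=1/(100L)$. The analyst starts with $\hat y_0=y_0$. In \emph{stage} $j=0,\dots,J$ it runs Algorithm~\ref{alg:trace} on the level-$j$ blocks with $\Omega=\Omega_{j+1}$. In each round it asks the query that vanishes on the second half and, for $i$ in block $g$, equals
\[
q(i,z)=\begin{cases}
c_{g,\,\dec_{\hat y_j}(i,z)}&\text{if }g\subseteq\Gamma_j,\\
c_{g,\,\omega_{j+1}}&\text{otherwise.}
\end{cases}
\]
It uses twice the mechanism's answer as $\hat a$. At the end of the stage, if some pair $(g,w)$ with $g\subseteq\Gamma_j$ was accused, it sets $\hat y_{j+1}=w$. Otherwise it sets $\hat y_{j+1}$ arbitrarily.

The analyst then asks ten \emph{final queries}. For each it draws fresh uniform bits $u,v$. The query vanishes on the first half and equals $u\oplus\bigl(v\cdot\dec_{\hat y_{J+1}}(i,z)\bigr)$ on the second half.

\paragraph{Analysis of the attack.}
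The blocks outside $\Gamma_j$ are decoys. A blind mechanism cannot tell them from the real blocks, so it cannot protect the real ones.

\begin{theorem}\label{thm:negative}
Let $n$ be a large power of $4$. There are a finite domain and an analyst that selects a Hoeffding source of effective size $n/16$, asks $\tilde O(n)$ queries, and makes any mechanism err by more than $1/100$ with probability at least $0.9$. The same holds for Bernstein sources with $\tilde O(n^{3/2})$ queries.
\end{theorem}

\begin{proof}
Relabeling the domain preserves Definition~\ref{def:source}. By Lemmas~\ref{lem:source} and~\ref{lem:blind}, it suffices to attack a blind mechanism.

Stage $j$ uses $\tilde O(G_j^2\ell_{j+1})=\tilde O(n\ell_{j+1}/4^j)$ queries. For $j=J$ this is $\tilde O(n)$. For $j<J$ it is $\tilde O(n)$ in the Hoeffding version and $\tilde O(n^{3/2})$ in the Bernstein version. There are at most $L$ stages.

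Consider an \emph{ideal game}, in which the mechanism faces the same $J+1$ runs of Algorithm~\ref{alg:trace}, but all secrets in stage $j$ equal $\omega_{j+1}$. The mechanism sees $c_{g,\omega_{j+1}}$ on block $g$ and $0$ on the second half. Its doubled answer is replaced by the nearest number within $1/25$ of the average of these $G_j$ bits. This game is independent of the layout and the keys. By Lemma~\ref{lem:trace}, all its runs succeed with probability at least $1-2\delta L=0.98$.

Fix such an outcome, and now draw the layout. In each stage more than half of the blocks were accused, and at most a quarter of the blocks are ever unavailable. So each block picked for $\Gamma_j$ is an accused one with conditional probability at least $1/4$. Every $\Gamma_j$ with $j\le J$ therefore contains an accused block, except with probability $L(3/4)^L\le0.01$.

Couple the real game to the ideal one by using the same randomness, except that in stage $j$ the labels $\omega_{j+1}$ and $y_{j+1}$ are exchanged in the blocks of $\Gamma_j$. This preserves the law of the bits. If $\hat y_j=y_j$, the mechanism sees the same values in both games for as long as no answer is modified in the ideal game. A query of stage $j$ depends on $z$ only within $\Gamma_j$, so
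\[
|q(S)-q(\D)|\le|\Gamma_j|/n\le1/100.
\]
An accurate answer $a$ thus satisfies $|2a-2q(S)|\le1/25$ and is not modified. By induction on the stages, with probability at least $0.97$ either the mechanism errs or $\hat y_{J+1}=y_{J+1}$.

In the latter case, a final query shows the mechanism only the bit $u'=u\oplus(v\cdot y_{J+2})$, which is independent of $v$. The true mean is $1/4$ if $v=1$, and $u'/2\in\{0,1/2\}$ if $v=0$. So each final query causes an error with conditional probability at least $1/2$. The attack succeeds with probability at least $0.97-2^{-10}$.
\end{proof}

Theorems~\ref{thm:positive} and~\ref{thm:negative}, together with the two known bounds quoted in the introduction, prove Theorem~\ref{thm:three}.

\subsection{The dependence on accuracy for Chernoff sources}

We finally prove the second half of Theorem~\ref{thm:main}. The last query of the attack correlates with the earlier errors, as in \cite{WLF16,NSSSU18}. The additional idea is that one sample can be explained by two different Chernoff sources.

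\begin{theorem}\label{thm:alpha}
Let $\alpha\le c$, $n\ge\alpha^{-2}$ and $d=\lceil C\alpha^4n^2\rceil$. No mechanism is $(\alpha,1/4)$-accurate for $d+1$ queries on all Chernoff sources over $\X=\R^d$ with sample size $n$ and effective size $n/2$.
\end{theorem}

\begin{proof}
Put $\rho=n^{-1/2}\le\alpha$. Let $\theta,Z,g_1,\dots,g_n$ be independent standard Gaussian vectors in $\R^d$. Set $\theta'=\theta+\rho Z$ and $x_i=\theta'+g_i$. Let $\D_0$ be the law of the sample given $(\theta,Z)$, and let $\D_1$ be its law given $\theta$ alone.

The distribution $\D_0$ is i.i.d. For $\D_1$ we use Nelson's hypercontractive inequality~\cite{Nel73}: the Gaussian noise operator with correlation $\eta$ is a contraction from $L_2$ to $L_n$ when $\eta^2\le1/(n-1)$. Given $\theta$, each $x_i$ has squared correlation $1/(n+1)$ with $Z$. Hence $\E\prod_iF(x_i)\le(\E_PF^2)^{n/2}$ for $F\ge0$. Taking $F=e^{sq/2}$ gives
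\[
\E e^{s(n/2)q(S)}\le(1-p+pe^s)^{n/2}.
\]
Optimizing over $s\ge0$ shows that $\D_1$ is a Chernoff source of effective size $n/2$.

One analyst selects $\D_0$ and another selects $\D_1$. Both then behave identically. They ask $q_j(x)=\mathbf 1[x(j)>0]$ for $j\le d$, and set $u_j=a_j-\Phi(\theta_j)$, where $\Phi$ is the normal distribution function. They finish with $q^*(x)=\mathbf 1[\langle u,x-\theta\rangle>0]$. The two games are the same experiment. So with probability at least $1/2$, an accurate mechanism is accurate for $\D_0$ and $\D_1$ simultaneously. For $u\ne0$,
\[
q^*(\D_1)=\tfrac12,\qquad q^*(\D_0)=\Phi\bigl(\rho\langle u,Z\rangle/\|u\|_2\bigr).
\]

Let $e_j$ be $a_j-\Phi(\theta'_j)$ truncated to $[-\alpha,\alpha]$, and let $v_j=\Phi(\theta_j')-\Phi(\theta_j)$. When the answers are accurate for $\D_0$, we have $u=e+v$. Given $\theta'$, the vector $e$ is independent of $Z$, and $Z$ is normal with mean $\rho\theta'/(1+\rho^2)$ and covariance $I/(1+\rho^2)$. Therefore
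\[
\E|\langle e,Z\rangle|\le\alpha\sqrt d\,(\rho\sqrt d+1)\le(c+C^{-1/2})\rho d.
\]
The terms $v_jZ_j$ are independent and lie in $[0,\rho Z_j^2]$. By Gaussian integration by parts, their mean is $\rho/\sqrt{2\pi(2+\rho^2)}\ge\rho/5$. Also $\|v\|_2\le\rho\|Z\|_2/2$ and $d\ge C$. For small $c$ and large $C$, the inequalities of Markov and Chebyshev now show that, with probability at least $0.8$,
\[
|\langle e,Z\rangle|\le\rho d/12,\qquad\langle v,Z\rangle\ge\rho d/6,\qquad\|v\|_2\le\alpha\sqrt d .
\]
With positive probability these bounds hold while all answers are accurate for both distributions. In that case
\[
\frac{\rho\langle u,Z\rangle}{\|u\|_2}\ge\frac{\rho^2\sqrt d}{24\alpha}\ge10\alpha,
\]
so $q^*(\D_0)-q^*(\D_1)>2\alpha$. No answer is within $\alpha$ of both, a contradiction.
\end{proof}

\paragraph{Comparison to the i.i.d.\ setting.}
Chernoff sources have sample complexity $\tilde\Theta(\sqrt k/\alpha^2)$, while i.i.d.\ samples have $\tilde\Theta(\sqrt k/\alpha+1/\alpha^2)$~\cite{GLL26}. Beyond the Chernoff bound, independence therefore saves at most a factor of $1/\alpha$, up to logarithms. It does not improve the dependence on the number of queries.

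\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{Agr19} R.~Agrawal. Samplers and extractors for unbounded functions. RANDOM 2019. arXiv:1904.08391.
\bibitem{AJK22} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, T.-D.~Vuong. Entropic independence: optimal mixing of down-up random walks. STOC 2022.
\bibitem{BF16} R.~Bassily, Y.~Freund. Typical stability. arXiv:1604.03336, 2016.
\bibitem{BNS16} R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, J.~Ullman. Algorithmic stability for adaptive data analysis. STOC 2016.
\bibitem{Bla18} J.~B\l asiok. Optimal streaming and tracking distinct elements with high probability. SODA 2018.
\bibitem{DR98} D.~Dubhashi, D.~Ranjan. Balls and bins: a study in negative dependence. Random Structures \& Algorithms, 1998.
\bibitem{DFH15a} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, A.~Roth. Preserving statistical validity in adaptive data analysis. STOC 2015.
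\bibitem{DFH15b} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, A.~Roth. Generalization in adaptive data analysis and holdout reuse. NeurIPS 2015.
\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, A.~Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. Annals of Probability, 1992.
\bibitem{GLSS15} D.~Gavinsky, S.~Lovett, M.~Saks, S.~Srinivasan. A tail bound for read-$k$ families of functions. Random Structures \& Algorithms, 2015.
\bibitem{GLL26} E.~Gribelyuk, H.~Lin, X.~Lyu, M.~Majid, D.~P.~Woodruff, H.~Yu, S.~Zhou. Adaptive data analysis and adversarial robustness on insertion-deletion streams. arXiv:2611.08699, 2026.
\bibitem{HU14} M.~Hardt, J.~Ullman. Preventing false discovery in interactive data analysis is hard. FOCS 2014.
\bibitem{Hea08} A.~Healy. Randomness-efficient sampling within NC$^1$. Computational Complexity, 2008.
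\bibitem{JLN20} C.~Jung, K.~Ligett, S.~Neel, A.~Roth, S.~Sharifi-Malvajerdi, M.~Shenfeld. A new analysis of differential privacy's generalization guarantees. ITCS 2020.
\bibitem{KSS22} A.~Kontorovich, M.~Sadigurschi, U.~Stemmer. Adaptive data analysis with correlated observations. ICML 2022.
\bibitem{Nel73} E.~Nelson. The free Markoff field. Journal of Functional Analysis, 1973.
\bibitem{NSSSU18} K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, J.~Ullman. The limits of post-selection generalization. NeurIPS 2018.
\bibitem{RCS25} E.~Rapoport, E.~Cohen, U.~Stemmer. Tight bounds for answering adaptively chosen concentrated queries. arXiv preprint, 2025.
\bibitem{SL23} M.~Shenfeld, K.~Ligett. Generalization in the face of adaptivity: a Bayesian perspective. NeurIPS 2023.
\bibitem{SU15} T.~Steinke, J.~Ullman. Interactive fingerprinting codes and the hardness of preventing false discovery. COLT 2015.
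\bibitem{Tar03} G.~Tardos. Optimal probabilistic fingerprint codes. STOC 2003.
\bibitem{Vad12} S.~Vadhan. Pseudorandomness. Foundations and Trends in Theoretical Computer Science, 2012.
\bibitem{WLF16} Y.-X.~Wang, J.~Lei, S.~E.~Fienberg. A minimax theory for adaptive data analysis. arXiv preprint, 2016.
\end{thebibliography}

\appendix
\section*{Appendices}

\section{Additional proofs for the positive result}\label{app:positive}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Put $\eta=\sqrt{h/m}\in[m^{-1/2},1]$. For $\eps\le1$ the Bernstein exponent is at least $\eps^2/2$, and larger deviations are impossible. So a query deviates by $\sqrt8\,\eta$ with probability at most $4e^{-4h}\le\gamma$.

For the sampler property, take $\nu=P$ and suppose that $\E_Pe^{f^2}\le2$. Let $J=\lceil2\sqrt h\rceil\le3\sqrt h$, and write
\[
f=\sum_{j=0}^{J-1}(g_j^+-g_j^-)+R^+-R^-,\qquad
g_j^\pm=\min\{1,(\pm f-j)_+\},\qquad R^\pm=(\pm f-J)_+ .
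\]
Each layer $g_j^\pm$ is a query with mean at most $P(|f|>j)\le2e^{-j^2}$. The remainders satisfy
\[
R^\pm(\D)\le\sum_{j\ge J}2e^{-j^2}\le4e^{-4h}\le\eta\gamma/4.
\]
By Markov's inequality, they contribute at most $2\eta$ to $f(S)-f(\D)$, except with probability $\gamma/4$.

Consider a layer with mean $p>0$; layers of mean zero contribute nothing. We choose $\eps$ so that the layer contributes more than $\eps+m^{-1/2}$ with probability at most $2e^{-4h}$. It suffices that the exponent $\psi$ be at least $4\eta^2$.
\begin{itemize}[itemsep=1pt]
\item For $g_j^-$ we must bound a downward deviation, which cannot exceed $p$. For deviations $\eps\le p$, the Bernstein exponent is at least $\eps^2/(3p)$. So $\eps=\eta\sqrt{12p}$ suffices.
\item For $g_j^+$ in a Bernstein source, $\eps=\eta\sqrt{8p}+4\eta^2$ suffices.
\item For $g_j^+$ in a Chernoff source, take $\eps=C\eta/(j+1)^2$. By \eqref{eq:kl} and the inequality $\ln(1+\eta x)\ge\eta\ln(1+x)$,
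\[
\kl(p+\eps\|p)\ge\frac{C\eta^2}{2(j+1)^2}\ln\Bigl(1+\frac{Ce^{j^2}}{2(j+1)^2}\Bigr)\ge4\eta^2
\]
for all $j\ge0$, if $C$ is a large enough constant.
\end{itemize}
These values of $\eps$ sum to $O(\eta)$ in the Chernoff case and to $O(\eta+J\eta^2)$ in the Bernstein case. The terms $m^{-1/2}$ add at most $2Jm^{-1/2}\le6\eta$. The total failure probability is at most $\gamma/4+4Je^{-4h}\le\gamma$, since $h\ge\ln3$.
\end{proof}

\section{Additional proofs for the negative result}\label{app:negative}

\begin{proof}[Proof of Lemma~\ref{lem:blind}]
The new analyst draws independent uniform permutations $\pi_i$ of $\Sigma$ and independent uniform pads $\rho_{i,u}\in\{0,1\}^k$. It encodes the point $(i,z)$ as $(i,\pi_i(z),\rho_{i,\pi_i(z)})$. It replaces the $t$-th query by
\[
\tilde q_t(i,u,\rho)=q_t(i,\pi_i^{-1}(u))\oplus\rho_{i,u}(t)\oplus\rho(t).
\]
On an encoded point this equals $q_t$ on the original point, so all empirical and true means are preserved.

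In the encoded sample, the labels and pads are uniform and independent of the original sample and of the original analyst's coins. The query $\tilde q_t$ is determined by the bits $q_t(i,\pi_i^{-1}(u))\oplus\rho_{i,u}(t)$. If $(i,u)$ occurs in the sample, this bit is determined by $q_t(x_i)$ and the encoded sample. Otherwise it is masked by a pad bit that has not been used before, so it is uniform and independent of everything so far. A blind mechanism can therefore generate the entire view of an arbitrary mechanism, with the correct joint law, and return the same answers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Suppose that $w\ne w_g$. Given $p$ and the past, the bit $c_{g,w}$ is independent of $\hat a$. So the score of $(g,w)$ is a martingale with increments in $[-2,2]$. By the maximal form of Azuma's inequality, it exceeds $\theta$ with probability at most $e^{-\theta^2/(8T)}=\delta/(G|\Omega|)$. A false accusation therefore has probability at most $\delta$.

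Now consider the sum of the scores of the pairs $(g,w_g)$, in a round with $A\ge G/2$ active blocks. The number $H$ of ones shown to the responder is uniform on $\{0,\dots,A\}$. Given the bits shown, $p$ has mean $(H+1)/(A+2)$ and is independent of $\hat a$. The sum increases by $\hat a(H-Ap)$, whose expectation given the past is
\[
\E\Bigl[\hat a\,\frac{2H-A}{A+2}\Bigr]\ge\E\Bigl[\frac HG\cdot\frac{2H-A}{A+2}\Bigr]-\frac1{25}=\frac A{6G}-\frac1{25}\ge\frac1{25}.
\]
The sum never exceeds $G(\theta+2)$, because a score stops changing once its block is inactive. By optional stopping, the expected number of rounds is at most $25G(\theta+2)$. This is at most $\delta T$ when $C$ is large. By Markov's inequality, with probability at least $1-\delta$ the procedure stops before round $T$, in which case more than half of the blocks are inactive.
\end{proof}

\end{document}
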